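# A Rank-Free Gaussian Comparison Inequality for Intersections of Ellipsoids: A Pairwise Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous inference for many groups of parameters requires comparing two Gaussian laws on an intersection of ellipsoidal cylinders. Known bounds that are linear in the covariance error either deteriorate with the ranks of the cylinders or measure the error on the joint span of all groups. A recent paper asks whether both drawbacks can be avoided. We give such a bound. It uses the relative covariance error on pairs of groups and a normalized trace error on single groups. For Euclidean radii, its coefficient depends only on the expected maximum of the centered radii. For $m$ arbitrary ellipsoids, the two probabilities differ by at most $C\log(em)$ times the largest total variation distance between pairs of blocks. No condition is imposed on the ranks or on the joint covariance matrix. We show that the trace error cannot be omitted and that the coefficients have optimal order, and we apply the result to the multiplier bootstrap.

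**Keywords:** Gaussian comparison; ellipsoids; relative covariance error; Nazarov's inequality; multiplier bootstrap.

## 1. Introduction

Many testing procedures compute a quadratic statistic for each of a large number of overlapping groups and reject when one of them is large. Critical values are then simulated from a Gaussian law with an estimated covariance matrix. The full matrix may be too large to estimate in relative terms, even when every pair of groups is estimated well. This paper shows that pairwise accuracy is enough.

### 1.1. General setup

Let $X=(X_1,\dots,X_m)$ and $Y=(Y_1,\dots,Y_m)$ be centered Gaussian vectors with blocks $X_j,Y_j\in\mathbb R^{r_j}$. Their covariance matrices $\Sigma$ and $\Sigma'$ may be singular. Put $\Delta=\Sigma'-\Sigma$. For $J\subset\{1,\dots,m\}$, let $\Sigma_J$ and $\Delta_J$ be the corresponding principal submatrices.

We use the *pairwise relative error*
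$$
\delta=\inf\{c\ge0:\ -c\Sigma_J\preceq\Delta_J\preceq c\Sigma_J\ \text{ whenever } |J|\le2\}
$$
and the single-block error
$$
\eta_F=\max_j\big\|\Sigma_j^{\dagger/2}\Delta_j\Sigma_j^{\dagger/2}\big\|_F ,
$$
where $\dagger$ denotes the pseudoinverse.

A *convex quadric* is a set $\{p\le0\}$, where $p$ is a convex polynomial of degree at most two. Ellipsoids with any center and shape, slabs and half-spaces are examples. Define
$$
D=\sup\big|\mathbb P(X_j\in K_j\ \forall j)-\mathbb P(Y_j\in K_j\ \forall j)\big|,
$$
where the supremum is over all convex quadrics $K_j\subset\mathbb R^{r_j}$.

### 1.2. Special cases and applications

- **Radii of subspaces.** Suppose that $\Sigma_j=I_{r_j}$ for all $j$. Then $|X_j|$ can be represented as the length of the projection of a standard Gaussian vector on a subspace $V_j$, and $\delta$ is the largest relative variance error on the spans $V_j+V_l$. Let $D_{\rm rad}$ be the above supremum restricted to centered balls, and set
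$$
M(x)=\max_j\big(|x_j|-\sqrt{r_j}\big),\qquad w=1+\mathbb E\,M(X)_+,\qquad \eta=\max_j\frac{|\operatorname{tr}\Delta_j|}{\sqrt{r_j}} .
$$
We always have $\eta\le\eta_F$. Gaussian concentration gives $w\le C\sqrt{\log(em)}$, whatever the ranks are.

- **Mutually singular laws.** Let $X_1,X_2,N$ be independent standard normal variables. Take $X_3=X_1+X_2$ and $Y=(X_1,X_2,X_3+\varepsilon N)$. The laws of $X$ and $Y$ are mutually singular, but $\delta=\varepsilon^2$. The same phenomenon occurs for a sample covariance matrix when the rank of $\Sigma$ exceeds the sample size.

### 1.3. Background and existing work

For rectangles, comparison bounds in terms of the largest entry of $\Delta$ have exponent $1/3$ in [3] and exponent $1/2$ in [4]. Nearly linear bounds hold when $\Sigma$ is well conditioned [5, 7]. For one ball in a Hilbert space, a dimension-free linear bound is proved in [9]. The total variation distance between Gaussian laws is determined up to constants in [6], but it gives no information in the second example above.

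The closest work is [10], whose Section 6.4 describes two bounds for families of subspace radii. One measures the covariance error only on normalized differences of tested directions, but its coefficient grows with the ranks. The other uses the curvature of the spheres to be uniform in the ranks, but measures the error on the full joint span. That section leaves open whether some comparison is linear in a local relative covariance error, retains the gain from curvature, and has a coefficient determined by the family of radii alone.

Our proof builds on the normal-ray argument of Nazarov [13]; see also [1, 11]. This argument was applied to lower-dimensional faces of polytopes in [8]. The two-block term in our derivative formula is a version of Plackett's identity [14].

### 1.4. Our contributions

- First, we answer the question of [10] by proving
$$
D_{\rm rad}\le C(w^2\delta+w\eta).
$$
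The question does not prescribe a definition of local error. Ours involves at most two subspaces at a time, and uses all vectors in their span, not only differences of unit vectors.

- Second, we show that the trace term is unavoidable. No rank-free linear bound in terms of $\delta$ alone exists, even for one subspace. Both coefficients have the optimal order in $m$.

- Third, we extend the comparison to arbitrary convex quadrics:
$$
D\le C\log(em)\max_{|J|\le2}d_{\rm TV}(X_J,Y_J).
$$

- Finally, we show that the multiplier bootstrap consistently estimates the joint Gaussian law of $m$ radii of rank at most $r$ when $(r+\log m)\log^2(em)=o(n)$, under arbitrary dependence between the blocks.

### 1.5. Notation

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The vector $Z$ is standard Gaussian in $\mathbb R^d$, with density $\varphi$. The compression of a symmetric matrix $U$ to a subspace $T$ is $U|_T$. The letters $c$ and $C$ denote positive absolute constants, unless a subscript indicates a dependence. We use the standard Gaussian concentration, Poincaré and isoperimetric inequalities [2].

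### 1.6. Paper organization

Section 2 reduces the comparison to integrals over faces and ridges. Section 3 states the results, and Section 4 discusses them. Appendix A collects two lemmas, Appendix B proves the main results, and Appendix C proves the lemmas.

## 2. Methodology

### 2.1. Interpolation

The bounds below are trivial when $\delta>1/2$, so assume $\delta\le1/2$. Take $X$ and $Y$ independent, and let $X^t=\sqrt{1-t}\,X+\sqrt t\,Y$. Its covariance matrix is $\Sigma^t=\Sigma+t\Delta$.

For $0<t<1$, the range of $\Sigma^t$ contains the ranges of $\Sigma$ and $\Sigma'$. We can therefore write
$$
\Sigma^t=BB^\top,\qquad \Delta=BHB^\top,
$$
where $B$ has $d$ linearly independent columns and $H$ is symmetric. Let $B_j$ be the $j$th block of rows of $B$. From now on, $V_j$ is its row space and $P_j$ is the orthogonal projection on $V_j$. Then
$$
|v^\top Hv|\le2\delta|v|^2\quad(v\in V_j+V_l),\qquad \|P_jHP_j\|_F\le2\eta_F. \tag{2.1}
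$$
The first bound follows from $\Sigma^t_J\succeq\Sigma_J/2$. For the second, the nonzero eigenvalues of $P_jHP_j$ are $e/(1+te)$, where $e\in[-1/2,1/2]$ runs over the nonzero eigenvalues of $\Sigma_j^{\dagger/2}\Delta_j\Sigma_j^{\dagger/2}$. No bound on $\|H\|$ is available.

Let $\varrho$ be a smooth probability density supported in $[0,\epsilon]$, and put $\psi(s)=\int_s^\infty\varrho$. For $K_j=\{p_j\le0\}$, set
$$
q_j(x)=p_j(B_jx),\qquad \Psi(x)=\prod_j\psi(q_j(x)).
$$
Gaussian integration by parts gives
$$
\frac{d}{dt}\,\mathbb E\prod_j\psi\big(p_j(X^t_j)\big)=\frac12\,\mathbb E\operatorname{tr}\big(H\nabla^2\Psi(Z)\big). \tag{2.2}
$$
As $\epsilon\to0$, the function $\psi$ converges pointwise to $\mathbf 1_{(-\infty,0]}$. It thus suffices to bound (2.2) uniformly in $\varrho$. A constant $q_j$ only multiplies $\Psi$ by a number in $[0,1]$, so we discard such indices.

### 2.2. Faces and ridges

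Let $g_j=\nabla q_j$ and $S_j=\nabla^2q_j\succeq0$. At almost every $x$ we may define
$$
n_j=g_j/|g_j|,\qquad \Pi_j=I-n_jn_j^\top,\qquad f_j=n_j^\top Hn_j,\qquad \rho_{jl}=\langle n_j,n_l\rangle .
$$
For $|J|\in\{1,2\}$, put
$$
\Psi_J=\prod_{j\in J}\varrho(q_j)\prod_{i\notin J}\psi(q_i).
$$
This weight concentrates near a face of the intersection when $|J|=1$, and near a ridge when $|J|=2$. Define
$$
\begin{aligned}
a_{\{j\}}&=-\operatorname{tr}(H\Pi_jS_j\Pi_j)-f_j\big(\langle x,g_j\rangle-\operatorname{tr}(\Pi_jS_j\Pi_j)\big),\\
a_{\{j,l\}}&=2g_j^\top Hg_l-(f_j+f_l)\langle g_j,g_l\rangle .
\end{aligned}
$$

**Lemma 2.1.** *We have*
$$
\mathbb E\operatorname{tr}\big(H\nabla^2\Psi(Z)\big)=\sum_{1\le|J|\le2}\mathbb E\big[\Psi_J(Z)\,a_J(Z)\big].
$$
*If $|v^\top Hv|\le\bar\delta|v|^2$ on the span of $g_j$ and $g_l$, then*
$$
|a_{\{j,l\}}|\le2\bar\delta\,|g_j|\,|g_l|\,(1-\rho_{jl}^2). \tag{2.3}
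$$

The factor $1-\rho_{jl}^2$ is what removes all nondegeneracy assumptions. The same factor appears in the volume swept out by the normal rays from a ridge. These volumes are disjoint for different ridges, so the ridge terms can be summed. Curvature makes the rays spread, and this compensates for the decay of the Gaussian density along them.

## 3. Theoretical properties

### 3.1. Assumptions

We first bound (2.2) under two conditions on convex quadratics $q_1,\dots,q_m$ and a symmetric matrix $H$. They are verified in the proofs of the theorems.

- **(L)** There are subspaces $V_j$ such that $g_j(x)\in V_j$ for all $x$, and $|v^\top Hv|\le\bar\delta|v|^2$ for all $v\in V_j+V_l$ and all $j,l$.

- **(C)** There are constants $A\ge1$ and $\bar\eta\ge0$, and an almost everywhere finite Borel function $\Gamma\ge1$, with the following property. Whenever $|x-z|\le1$, $\Gamma(z)<\infty$ and $1\le j\le m$, some matrix $0\preceq S'\preceq S_j$ satisfies
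$$
\|S'\|_F\le A|g_j(x)|,\qquad
|\langle x,g_j(x)\rangle-\operatorname{tr}S'|\le\Gamma(z)|g_j(x)|,\qquad
|\operatorname{tr}(HS')|\le\bar\eta\,|g_j(x)| .
$$

Condition (L) says that the perturbation is small on pairs. In (C), the matrix $S'$ is the moderate part of the curvature. The function $\Gamma$ measures how much of the decay of $\varphi$ this part fails to compensate.

**Proposition 3.1.** *Under* (L) *and* (C)*,*
$$
\big|\mathbb E\operatorname{tr}\big(H\nabla^2\Psi(Z)\big)\big|\le C_A\,\mathbb E\big[\bar\delta\,\Gamma(Z)^2+\bar\eta\,\Gamma(Z)\big].
$$

### 3.2. Comparison inequalities

**Theorem 3.2.** *If $\Sigma_j=I_{r_j}$ for all $j$, then*
$$
D_{\rm rad}\le C\,(w^2\delta+w\eta).
$$

**Remark 3.3.** Neither $m$ nor the ranks appear in this bound, and $w$ is computed under the law of $X$ alone. By monotone convergence, the theorem also holds for countably many blocks.

**Theorem 3.4.** *For arbitrary $\Sigma$ and $\Sigma'$,*
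$$
D\le C\big(\delta\log(em)+\eta_F\sqrt{\log(em)}\big).
$$

**Corollary 3.5.** *For arbitrary $\Sigma$ and $\Sigma'$,*
$$
D\le C\log(em)\max_{|J|\le2}d_{\rm TV}(X_J,Y_J).
$$

### 3.3. Optimality

**Theorem 3.6.** *There is an absolute constant $c>0$ for which the following statements hold.*

(a) *Let $X$ have $m$ independent standard blocks of size $r$, and let $Y=\sqrt{1+\varepsilon}\,X$. Then $\delta=\varepsilon$ and $\eta=\eta_F=\varepsilon\sqrt r$, and*
$$
\liminf_{\varepsilon\downarrow0}D_{\rm rad}/\eta\ge c\sqrt{\log(em)} .
$$

(b) *For every sufficiently large $m$, there are examples with $r_j=1$, unit variances in both vectors, and arbitrarily small $\delta>0$, such that $D_{\rm rad}\ge c\,\delta\log m$.*

**Remark 3.7.** In (a), the ratio $D_{\rm rad}/\delta$ is at least of order $\sqrt r$, even for $m=1$. Thus a single-block term is necessary, and taking $r\gg\log m$ shows that its coefficient is optimal. In (b), that term vanishes and the pairwise total variation distances are $O(\delta)$. Hence the coefficient of $\delta$ and the logarithm in Corollary 3.5 are also optimal.

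### 3.4. The multiplier bootstrap

Let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors with covariance matrix $\Sigma$, where $\Sigma_j=I_{r_j}$ and $r_j\le r$. Assume that
$$
\|u^\top\xi_1\|_{\psi_2}\le K(u^\top\Sigma u)^{1/2}
$$
for every $u$ supported on at most two blocks. Let $Y=n^{-1/2}\sum_ie_i(\xi_i-\bar\xi)$, where the $e_i$ are independent standard normal multipliers. We compute $D_{\rm rad}$ conditionally on the data.

**Corollary 3.8.** *Let $0<\beta<1/2$ and $L=\log(em/\beta)$. With probability at least $1-\beta$,*
$$
D_{\rm rad}\le C_K\Big(w^2\sqrt{\frac{r+L}{n}}+w\sqrt{\frac{rL}{n}}\Big)\le C_K\,L\sqrt{\frac{r+L}{n}} .
$$

**Remark 3.9.** The corollary compares the bootstrap law with the Gaussian law of $X$. For Gaussian data, this is the exact law of $\sqrt n\,\bar\xi$. A linear comparison with a coefficient of order $r+L$ would give only $(r+L)^{3/2}/\sqrt n$. Up to logarithms, the admissible rank therefore rises from $n^{1/3}$ to $n$.

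## 4. Summary and discussion

For intersections of convex quadrics, a Gaussian law is determined by its two-block marginals in a quantitatively stable way. The loss is a factor $\log(em)$, and for standardized radii it is controlled by the width $w$.

We do not know whether Corollary 3.5 holds for arbitrary convex sets $K_j$. Our verification of (C) uses the quadratic structure, so that extension would need a further idea.

## Appendix A. Useful lemmas

For $|J|\in\{1,2\}$, let $N_J(x)$ be the matrix with columns $g_j(x)$, $j\in J$, and let $T_J(x)=\ker N_J(x)^\top$. For $\lambda\in(0,\infty)^J$, put $S_\lambda=\sum_{j\in J}\lambda_jS_j$ and
$$
\mathcal J_J(x,\lambda)=\det(N_J^\top N_J)\,\det\big((I+S_\lambda)|_{T_J}\big).
$$

**Lemma A.1.** *For every Borel function $\Lambda\ge0$,*
$$
\sum_{1\le|J|\le2}\int_{\mathbb R^d}\Psi_J(x)\int_{(0,\infty)^J}\mathcal J_J(x,\lambda)\,(\Lambda\varphi)\big(x+N_J(x)\lambda\big)\,d\lambda\,dx\le\mathbb E\Lambda(Z).
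$$

**Lemma A.2.** *Let $q$ be a convex quadratic with gradient $g$ and Hessian $S$, and let $k\ge16$ be an integer. There are a Borel set $\mathcal G$ with $\mathbb P(Z\notin\mathcal G)\le7e^{-0.3k}$ and a matrix $0\preceq S'\preceq S$ such that*
$$
\|S'\|_F\le7|g(x)|,\qquad |\langle x,g(x)\rangle-\operatorname{tr}S'|\le34\sqrt k\,|g(x)|
$$
*whenever $|x-z|\le1$ for some $z\in\mathcal G$.*

## Appendix B. Proofs of the main results

### B.1. Proof of Proposition 3.1

Put $\Lambda=\bar\delta\,\Gamma^2+\bar\eta\,\Gamma$. By Lemmas 2.1 and A.1, it suffices to prove that, for each $J$ and almost every $x$,
$$
|a_J(x)|\,\varphi(x)\le C_A\int_{(0,\infty)^J}\mathcal J_J(x,\lambda)\,(\Lambda\varphi)(x+N_J\lambda)\,d\lambda. \tag{B.1}
$$
Fix $x$ at which all gradients are nonzero. If the columns of $N_J$ are dependent, then $a_J=0$ by (2.3). We may thus assume that they are independent.

Let $\tau=\inf\{\Gamma(z):|z-x|\le1\}$, so that $1\le\tau<\infty$. Apply (C) at a point of this ball where $\Gamma\le2\tau$. For $j\in J$, this gives a decomposition $S_j=S_j'+S_j''$ into positive semidefinite matrices such that (C) holds with $2\tau$ in place of $\Gamma(z)$.

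**Step (i): the mass on the normal rays.** Restrict attention to
$$
0<\lambda_j\le\frac1{2\tau|g_j|},\qquad j\in J,
$$
and put $z=x+N_J\lambda$. Then $|z-x|\le1$, so $\Lambda(z)\ge\bar\delta\tau^2+\bar\eta\tau$.

Write $U'=\sum_j\lambda_jS_j'$ and $U''=\sum_j\lambda_jS_j''$. By (C),
$$
\|U'\|_F\le A,\qquad \langle x,z-x\rangle\le\operatorname{tr}U'+2 .
$$
It follows that $\varphi(z)\ge\varphi(x)\exp(-\operatorname{tr}U'-5/2)$.

The subspace $T=T_J$ has codimension at most two. Since $\log(1+u)\ge u-u^2/2$ for $u\ge0$,
$$
\det\big((I+U')|_T\big)\ge\exp\big(\operatorname{tr}U'-2A-A^2/2\big).
$$
Since $\|U'\|\le A$ and $U''\succeq0$, we also have
$$
\det\big((I+U'+U'')|_T\big)\ge\det\big((I+U')|_T\big)\Big(1+\frac{\operatorname{tr}(U''|_T)}{1+A}\Big).
$$
The terms $\operatorname{tr}U'$ cancel when these estimates are multiplied. We obtain
$$
\mathcal J_J(x,\lambda)(\Lambda\varphi)(z)\ge c_A\det(N_J^\top N_J)\big(1+\operatorname{tr}(U''|_T)\big)(\bar\delta\tau^2+\bar\eta\tau)\,\varphi(x). \tag{B.2}
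$$

**Step (ii): ridges.** Let $J=\{j,l\}$. Then $\det(N_J^\top N_J)=|g_j|^2|g_l|^2(1-\rho_{jl}^2)$. The chosen box of multipliers has area $(4\tau^2|g_j||g_l|)^{-1}$. By (B.2), the integral in (B.1) is at least
$$
c_A\,\bar\delta\,|g_j||g_l|(1-\rho_{jl}^2)\,\varphi(x).
$$
Together with (2.3), this proves (B.1).

**Step (iii): faces.** Let $J=\{j\}$, drop the index $j$, and put $h=\operatorname{tr}(\Pi S''\Pi)$. Expanding $\Pi S'\Pi$ gives
$$
-a_J=\operatorname{tr}(HS')-2n^\top S'Hn+2f\,n^\top S'n+f\big(\langle x,g\rangle-\operatorname{tr}S'\big)+\operatorname{tr}(H\Pi S''\Pi)-fh .
$$
The vector $n$ and the ranges of $S'$ and $\Pi S''\Pi$ lie in $V_j$. Hence (L) and (C) imply
$$
|a_J|\le(\bar\eta+4A\bar\delta+2\tau\bar\delta)|g|+2\bar\delta h .
$$
On the other hand, (B.2) bounds the integral in (B.1) from below by
$$
c_A\Big(\frac{|g|}{2\tau}+\frac{h}{8\tau^2}\Big)(\bar\delta\tau^2+\bar\eta\tau)\,\varphi(x).
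$$
Since $\tau\ge1$, this proves (B.1). ∎

### B.2. Proof of Theorem 3.2

Let $C_1$ be the absolute constant in (B.3) below. It suffices to treat the case
$$
w^2\delta+w\eta\le\min\{1/2,\ 1/(196C_1)\}.
$$
In particular, $\delta\le1/2$ and $\eta\le1$.

**Step (i): verification of (C).** Take $p_j(y)=(|y|^2-b_j^2)/2$. Then $S_j=B_j^\top B_j$, and the eigenvalues of $B_jB_j^\top=\Sigma^t_j$ lie in $[1/2,3/2]$. Put $R=|B_jx|$ and $a^2=\operatorname{tr}S_j$. We have
$$
\langle x,g_j\rangle=R^2,\qquad |g_j|\ge R/\sqrt2,\qquad \|S_j\|_F\le\sqrt{3/2}\,a,\qquad a\ge\sqrt{r_j/2},\qquad |a-\sqrt{r_j}|\le1 .
$$
Choose $S'=\theta S_j$ with $\theta=\min(1,R^2/a^2)$, and note that $\theta\le R/a$. Since $\operatorname{tr}(HS_j)=\operatorname{tr}\Delta_j$,
$$
\|S'\|_F\le2|g_j|,\qquad |\operatorname{tr}(HS')|\le2\eta|g_j|,
$$
$$
0\le\langle x,g_j\rangle-\operatorname{tr}S'=(R^2-a^2)_+\le3(R-a)_+|g_j| .
$$
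The function $z\mapsto M(Bz)$ is $\sqrt{3/2}$-Lipschitz. Thus (C) holds with $A=2$, $\bar\eta=2\eta$ and $\Gamma(z)=9+3M(Bz)_+$. By (2.1), condition (L) holds with $\bar\delta=2\delta$.

Set $w_t=1+\mathbb E\,M(X^t)_+$. The Poincaré inequality gives $\mathbb E\Gamma(Z)^2\le Cw_t^2$. Let $D_t$ denote the distance $D_{\rm rad}$ between $X$ and $X^t$. Proposition 3.1 and (2.2) yield
$$
D_t\le C_1\int_0^t(\delta w_s^2+\eta w_s)\,ds. \tag{B.3}
$$

**Step (ii): control of the width along the path.** Suppose that $w_s\le7w$ for all $s\le t$. Then (B.3) gives $D_t\le1/4$.

The set $\{M\le4w\}$ is a product of centered balls, and $\mathbb P(M(X)\le4w)\ge3/4$ by Markov's inequality. Hence $M(X^t)$ has a median $\nu\le4w$. A median minimizes the mean absolute deviation, so the Poincaré inequality gives $\mathbb E|M(X^t)-\nu|\le\sqrt{3/2}$. Therefore
$$
w_t\le1+4w+\sqrt{3/2}<7w .
$$
Since $w_t$ is continuous and $w_0=w$, it never reaches $7w$ on $[0,1]$. The theorem follows from (B.3) with $t=1$. ∎

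### B.3. Proofs of Theorem 3.4 and Corollary 3.5

Fix $t\in(0,1)$. Let $\mathcal G_{j,k}$ be the set given by Lemma A.2 for $q_j$. Let $\kappa(z)$ be the least $k\ge16$ such that $z\in\bigcap_j\mathcal G_{j,k}$. For $k\ge16$,
$$
\mathbb P(\kappa(Z)>k)\le7me^{-0.3k},
$$
so $\mathbb E\kappa(Z)\le C\log(em)$.

If $0\preceq S'\preceq S_j$, then the range of $S'$ lies in $V_j$. By (2.1), this gives $|\operatorname{tr}(HS')|\le2\eta_F\|S'\|_F$. Thus (L) and (C) hold with
$$
\bar\delta=2\delta,\qquad A=7,\qquad \bar\eta=14\eta_F,\qquad \Gamma=34\sqrt\kappa .
$$
Apply Proposition 3.1, integrate (2.2) over $t$, and let $\epsilon\to0$. This proves the theorem.

For the corollary, we use [6, Theorem 1.1]. It states that, for positive definite $\Sigma_1$ and $\Sigma_2$,
$$
\frac1{100}\min(1,F)\le d_{\rm TV}\big(N(0,\Sigma_1),N(0,\Sigma_2)\big)\le\frac32\min(1,F),
$$
where $F=\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\|_F$.

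Let $v$ be the maximum in the corollary. We may assume $v<1/100$. Then $\Sigma_J$ and $\Sigma'_J$ have the same range whenever $|J|\le2$, since otherwise the two laws would be mutually singular. Applying the quoted result on this range gives $\max(\delta,\eta_F)\le100v$. ∎

### B.4. Proof of Theorem 3.6

(a) Let $F$ be the distribution function of $|X_1|$, and choose $b$ with $F(b)^m=1/2$. Then $b\ge c\sqrt r$, and $p=1-F(b)$ lies in $[1/(2m),(\log2)/m]$. Gaussian isoperimetry gives $F'(b)\ge cp\sqrt{\log(1/p)}$. Hence
$$
\Big|\frac{d}{d\varepsilon}F\big(b/\sqrt{1+\varepsilon}\big)^m\Big|_{\varepsilon=0}
=\frac b2\,mF(b)^{m-1}F'(b)\ge c\sqrt{r\log(em)} .
$$

(b) Let $G_0,\dots,G_m$ be independent standard normal variables, and put $W_j^\rho=\sqrt\rho\,G_0+\sqrt{1-\rho}\,G_j$. Choose $b$ with $m\,\mathbb P(|G_1|>b)=1$, so that $b^2\sim2\log m$. Define
$$
Q(\rho)=\mathbb P\big(\max_j|W_j^\rho|\le b\big).
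$$
Then $Q(0)\to e^{-1}$ as $m\to\infty$.

For $\rho=b^{-2}$, the normal tail asymptotics give
$$
m\,\mathbb P(|W_1^\rho|>b\mid G_0)\to e^{-1/2}\cosh G_0 .
$$
The limit is nonconstant and has mean one. By bounded convergence and Jensen's inequality,
$$
Q(b^{-2})\to\mathbb E\exp(-e^{-1/2}\cosh G_0)>e^{-1}.
$$
Thus $Q(b^{-2})-Q(0)\ge c$ for large $m$.

Divide $[0,b^{-2}]$ into $N$ intervals of length $\varepsilon=1/(Nb^2)$. On one of them, say $[\rho,\rho+\varepsilon]$, the increment of $Q$ is at least $c/N=c\varepsilon b^2$. Take $X=W^\rho$ and $Y=W^{\rho+\varepsilon}$. Both have unit variances, and $\delta=\varepsilon/(1-\rho)\le2\varepsilon$. Since $N$ is arbitrary, the claim follows. ∎

### B.5. Proof of Corollary 3.8

We may assume $r+L\le n$. Given the data, $Y$ is Gaussian with covariance matrix $n^{-1}\sum_i\xi_i\xi_i^\top-\bar\xi\bar\xi^\top$.

For $|J|\le2$, whiten $\xi_{i,J}$ on the range of $\Sigma_J$. This gives isotropic sub-Gaussian vectors $\zeta_i$ of some dimension $d_J\le2r$. The standard bounds for their sample covariance and sample mean are
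$$
\Big\|\frac1n\sum_i\zeta_i\zeta_i^\top-I\Big\|\le C_K\sqrt{\frac{r+L}{n}},\qquad |\bar\zeta|^2\le C_K\frac{d_J+L}{n};
$$
see [15, Chapter 4]. Each holds with probability at least $1-\beta/(3m^2)$.

Moreover, $\big\||\xi_{i,j}|^2\big\|_{\psi_1}\le K^2r_j$. Bernstein's inequality gives
$$
\Big|\frac1n\sum_i|\xi_{i,j}|^2-r_j\Big|\le C_Kr_j\sqrt{L/n}
$$
with probability at least $1-\beta/(3m)$.

By a union bound, with probability at least $1-\beta$,
$$
\delta\le C_K\sqrt{(r+L)/n},\qquad \eta\le C_K\sqrt{rL/n}.
$$
Now apply Theorem 3.2 and $w\le C\sqrt L$. ∎

## Appendix C. Proofs of the lemmas

### C.1. Proof of Lemma 2.1

Write $\Psi_j$ for $\Psi_{\{j\}}$. Since $\nabla\Psi=-\sum_j\Psi_jg_j$,
$$
\operatorname{tr}(H\nabla^2\Psi)=-\sum_j\Psi_j\operatorname{tr}(HS_j)-\sum_j\langle Hg_j,\nabla\Psi_j\rangle .
$$
Split $Hg_j=f_jg_j+(Hg_j-f_jg_j)$.

The second summand is orthogonal to $g_j$. The vector $\nabla\Psi_j$ is a multiple of $g_j$ minus $\sum_{l\ne j}\Psi_{\{j,l\}}g_l$. Hence these summands contribute
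$$
\sum_j\sum_{l\ne j}\Psi_{\{j,l\}}\langle Hg_j-f_jg_j,g_l\rangle=\sum_{j<l}\Psi_{\{j,l\}}\,a_{\{j,l\}} .
$$

The field $f_jg_j$, extended by zero where $g_j=0$, is a Lipschitz function of $g_j$ and hence of $x$. Almost everywhere,
$$
\operatorname{div}(f_jg_j)=f_j\operatorname{tr}S_j+2n_j^\top S_jHn_j-2f_j\,n_j^\top S_jn_j .
$$
Gaussian integration by parts gives
$$
\mathbb E\langle f_jg_j,\nabla\Psi_j\rangle=\mathbb E\big[\Psi_j\big(f_j\langle Z,g_j\rangle-\operatorname{div}(f_jg_j)\big)\big].
$$
Expanding $\Pi_jS_j\Pi_j$ shows that
$$
\operatorname{tr}(HS_j)+f_j\langle x,g_j\rangle-\operatorname{div}(f_jg_j)=-a_{\{j\}} .
$$
This proves the identity.

For (2.3), write $\rho=\rho_{jl}$. If $|\rho|=1$, then $a_{\{j,l\}}=0$ directly from its definition. Otherwise, let $u_\pm$ be the unit vectors in the directions $n_j\pm n_l$, and put $h_\pm=u_\pm^\top Hu_\pm$. Then
$$
2n_j^\top Hn_l=(1+\rho)h_+-(1-\rho)h_-,\qquad f_j+f_l=(1+\rho)h_++(1-\rho)h_- .
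$$
Therefore $a_{\{j,l\}}=|g_j||g_l|(1-\rho^2)(h_+-h_-)$, and $|h_\pm|\le\bar\delta$. ∎

### C.2. Proof of Lemma A.1

Let $\mathcal D_J$ be the open set of triples $(x,\lambda,(b_i)_{i\notin J})$ such that $\lambda\in(0,\infty)^J$, the columns of $N_J(x)$ are independent, and $q_i(x)<b_i$ for $i\notin J$. Map such a triple to $(z,b)\in\mathbb R^d\times\mathbb R^m$ by
$$
z=x+N_J(x)\lambda,\qquad b_j=q_j(x)\quad(j\in J),
$$
leaving the other $b_i$ unchanged. The absolute Jacobian of this map is
$$
\left|\det\begin{pmatrix}I+S_\lambda&N_J\\ N_J^\top&0\end{pmatrix}\right|=\mathcal J_J(x,\lambda),
$$
as one sees in an orthonormal basis adapted to $T_J\oplus T_J^\perp$.

The point $x$ belongs to the closed convex set $K_b=\{y:q_i(y)\le b_i\ \forall i\}$. For $y\in K_b$, convexity gives
$$
\langle z-x,y-x\rangle\le\sum_{j\in J}\lambda_j\big(q_j(y)-q_j(x)\big)\le0 .
$$
Thus $x$ is the Euclidean projection of $z$ on $K_b$, and is determined by $(z,b)$. The pair $(z,b)$ also determines $J$, which is the set of active constraints at $x$. It then determines $\lambda$, by linear independence. Consequently each map is injective, and the images of different $\mathcal D_J$ are disjoint.

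Integrate $\Lambda(z)\varphi(z)\prod_i\varrho(b_i)$ over these images. The total is at most $\mathbb E\Lambda(Z)$. Changing variables and integrating out $b_i$ for $i\notin J$ gives the left side of the lemma. ∎

### C.3. Proof of Lemma A.2

After a rotation, $g(x)=Sx+\mu$ with $S=\operatorname{diag}(s_1,\dots,s_d)$ and $s_1\ge\dots\ge s_d\ge0$. Use double primes for the first $\min(k,d)$ coordinates and single primes for the remaining ones. This defines $S'$. Put
$$
s=\|S'\|,\qquad \sigma^2=\|S'\|_F^2+|\mu'|^2,\qquad u(x)=x^\top S'x-\operatorname{tr}S'+\langle\mu',x'\rangle .
$$
If $s>0$, then the first block has dimension $k$ and its eigenvalues are at least $s$. In this case, let $y$ be the point of that block at which $g''$ vanishes.

Let $\mathcal G$ be the set of $z$ satisfying the following conditions:

1. $|z''|\le2\sqrt k$;
2. $|z''-y|\ge\sqrt k/2$, if $s>0$;
3. $|g'(z)|\ge\sigma-s-s\sqrt k$;
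4. $|u(z)|\le3\sigma\sqrt k+2sk$.

Condition 1 fails with probability at most $e^{-k/2}$, by Gaussian concentration.

Condition 2 fails with probability at most $\mathbb P(\chi_k^2\le k/4)\le e^{-0.3k}$, by Anderson's inequality and the Chernoff bound.

The function $|g'|$ is $s$-Lipschitz and has second moment $\sigma^2$. Its mean is at least $\sigma-s$ by the Poincaré inequality. So condition 3 fails with probability at most $e^{-k/2}$.

Finally, [12, Lemma 1] gives
$$
\mathbb P\big(|Z^\top S'Z-\operatorname{tr}S'|>2\|S'\|_F\sqrt k+2sk\big)\le2e^{-k}.
$$
Together with the normal tail bound for $\langle\mu',Z'\rangle$, this shows that condition 4 fails with probability at most $2e^{-k}+2e^{-k/2}$. Hence $\mathbb P(Z\notin\mathcal G)\le7e^{-0.3k}$.

Now let $z\in\mathcal G$ and $|x-z|\le1$, and write $\gamma=|g(x)|$. Since $k\ge16$, condition 2 gives
$$
\gamma\ge s(\sqrt k/2-1)\ge s\sqrt k/4 .
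$$
Condition 3 then gives
$$
\|S'\|_F\le\sigma\le\gamma+2s+s\sqrt k\le7\gamma .
$$

On the segment from $x$ to $z$, the gradient $\nabla u=2g'-\mu'$ has norm at most $2\gamma+2s+\sigma\le11\gamma$. By condition 4,
$$
|u(x)|\le(29\sqrt k+11)\gamma .
$$
Since $\langle x,g(x)\rangle-\operatorname{tr}S'=\langle x'',g''(x)\rangle+u(x)$, condition 1 yields
$$
|\langle x,g(x)\rangle-\operatorname{tr}S'|\le(31\sqrt k+12)\gamma\le34\sqrt k\,\gamma .\qquad∎
$$
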